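# The derivative martingale of a branching Lévy process without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi and Watson proved that the critical derivative martingale of a compensated fragmentation has a non-zero limit when the cumulant is finite near the critical point. Mallein and Shi found the exact condition for branching Lévy processes whose spine has finite variance. We give a necessary and sufficient condition for every branching Lévy process or branching random walk whose spine oscillates, with no assumption of moments or regular variation. Under the same condition we obtain a Seneta–Heyde norming. We also disprove and correct a conjecture of Boutaud and Maillard on stable spines.

## 1. Introduction

### 1.1 The model

We treat discrete and continuous time together; $dt$ denotes counting or Lebesgue measure. Let $\mathbf x=(x_1\le x_2\le\cdots)$ be a sequence in $(-\infty,\infty]$. Infinite entries are absent particles and are omitted from sums.

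* In a *branching random walk*, at each step a particle at $y$ is replaced by particles at $y+x_i$, where $\mathbf x$ has law $\Lambda$.
* In a *branching Lévy process* [BeM1], this replacement occurs at rate $\Lambda(d\mathbf x)$. Particles also perform Brownian motion with drift, and their small jumps are compensated.

In both cases
$$\int\Big(1\wedge x_1^2+e^{-x_1}1_{\{x_1<-1\}}+\sum_{i\ge2}e^{-x_i}\Big)\Lambda(d\mathbf x)<\infty. \tag{1}$$
Let $X_u(t)$, $u\in\mathcal N_t$, be the positions at time $t$. Write $\mathbb P_x$ for the law started from one particle at $x$, and $\mathbb P=\mathbb P_0$. We use the usual normalisation: $W_t=\sum_{u\in\mathcal N_t}e^{-X_u(t)}$ has $\mathbb EW_t=1$.

The *spine* is the random walk or Lévy process $\xi$ defined by
$$\mathbb E_x\sum_{u\in\mathcal N_t}e^{-X_u(t)}H(X_u(s),s\le t)=e^{-x}\,\mathbf E_xH(\xi_s,s\le t). \tag{2}$$
Its step law, or its Lévy measure away from $0$, is $\pi=\int\sum_ie^{-x_i}\delta_{x_i}\,\Lambda(d\mathbf x)$.

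**Our only further standing assumption is that $\xi$ oscillates**, that is, $\limsup\xi_t=+\infty$ and $\liminf\xi_t=-\infty$. This includes every non-constant centred spine, which is the usual critical case.

Let $R$ and $U$ be the renewal functions of the descending and ascending ladder heights of $\xi$. For walks and compound Poisson processes, take strict descending and weak ascending heights. Both functions vanish on $(-\infty,0)$, and the same letters denote the renewal measures. Put
$$h(y)=R(y)e^{-y},\qquad m(y)=R(y)U(y),\qquad Z_t=\sum_{u\in\mathcal N_t}h(X_u(t)).$$

We shall see that $W_t\to0$, so the minimal position tends to $+\infty$. Hence, if $R(y)\sim cy$, then $Z_t/c$ has the same limit as the derivative martingale $\sum_uX_u(t)e^{-X_u(t)}$. This is the case when $\xi$ has finite variance or no negative jumps. In general $Z_t$ replaces the derivative martingale, as in [BoM2].

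### 1.2 Previous results

Shi and Watson [SW, Theorem 6.1] used their spine decomposition to show that the critical derivative martingale of a compensated fragmentation has a non-zero limit of infinite mean. They require the critical parameter to be interior to the domain of the cumulant. This is the theorem we improve. The best results known to me are the following.

* **Finite variance.** The exact condition is of type $L\log^2L$. For branching random walks it is due to Aïdékon [A] and Chen [C], following Biggins and Kyprianou [BK]. For branching Lévy processes it is due to Mallein and Shi [MS]. Aïdékon and Shi [AS] proved the Seneta–Heyde theorem, the convergence of $\sqrt n\,W_n$.
* **Stable spines, discrete time.** He, Liu and Zhang [HLZ], and more generally Boutaud and Maillard [BoM2] for $\alpha\in(0,2)\setminus\{1\}$, gave sufficient conditions and Seneta–Heyde normings. Boutaud and Maillard conjectured, after their Theorem 1, that their condition is necessary.

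### 1.3 New results

For a non-negative sequence $\mathbf a$ and for $y\geq 0$, define
$$\Phi(\mathbf a)=\sum_ia_i\Big(1\wedge\sum_{j\ne i}a_j\Big),\qquad \Gamma(y)=e^y\int\Phi\big((h(y+x_i))_i\big)\,\Lambda(d\mathbf x).$$

**Theorem 1.** *$Z_t$ converges almost surely to a finite limit $Z$. If*
$$\int_{[1,\infty)}\min\Big\{\Gamma(y),\frac1{U(y)}\Big\}\,U(dy)<\infty, \tag{T}$$
*then $Z>0$ almost surely on survival and $\mathbb EZ=\infty$. If (T) fails, then $Z=0$ almost surely.*

The truncation at $1/U$ cannot be dropped (Example B), although it plays no role in the finite-variance theory.

Let $\tau=\inf\{t:\xi_t<0\}$ and $p(t)=\mathbf P_1(\tau>t)/R(1)$.

**Theorem 2.** *Assume (T).*

*(a) As $q\downarrow0$, $\ \int e^{-qt}W_t\,dt\big/\int e^{-qt}p(t)\,dt\to Z$ in probability.*

*(b) If $p$ is regularly varying of index $\rho-1$ with $\rho\in(0,1]$, then $W_t/p(t)\to Z$ in probability.*

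The hypothesis of (b) follows from Spitzer's condition $\mathbf P_0(\xi_t>0)\to\rho\in(0,1)$.

To compare (T) with moment conditions, put $Y=\sum_ie^{-x_i}$ and $\tilde Y=\sum_{x_i>1}h(x_i)$, and consider
$$\int\Big(Y\,m(\log Y)1_{\{Y>e^2\}}+\tilde Y\,U(\log\tilde Y)1_{\{\tilde Y>e^2\}}\Big)d\Lambda<\infty, \tag{M}$$
$$\int_{(-\infty,-1)}m(|z|)\,\pi(dz)<\infty. \tag{N}$$

**Theorem 3.**

*(a) Each of the following implies $\int_{[1,\infty)}\Gamma\,dU<\infty$, and hence (T): condition (M); a bounded number of children per event; in discrete time, an offspring process that is a Poisson point process.*

*(b) Suppose that*
$$\liminf_{y\to\infty}\frac1{m(y)}\int_{[0,y]}R\,dU>0. \tag{3}$$
*Then (T) is equivalent to $\int_{[1,\infty)}\Gamma\,dU<\infty$. Moreover, (M) holds if and only if both (T) and (N) hold.*

By subadditivity of $R$, (3) holds if $U(Ky)\ge2U(y)$ for some $K$ and all large $y$. For finite variance, $R(y)\asymp U(y)\asymp y$ at infinity, so (3) and (N) hold. We then recover the criteria of [A, C, MS].

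For stable spines with $R(y)\asymp y^{\alpha(1-\rho)}$ and $U(y)\asymp y^{\alpha\rho}$, (M) is the condition of [BoM2]. Their conjecture is therefore true under (N). Without (N) it is false (Example A).

**Corollary 4.** *Consider a compensated fragmentation as in [SW], with dislocation measure $\nu$ and cumulant $\kappa$. Let $\omega>0$ satisfy $\omega\kappa'(\omega+)=\kappa(\omega)<\infty$. Here $\omega$ may be the endpoint of the domain of $\kappa$, and $\kappa''(\omega+)$ may be infinite. Let $\Lambda$ be the image of $\nu$ under $x_i=-\omega\log p_i$, let $R(y)=y_+$, and define $U$ by*
$$\int e^{-qy}U(dy)=\frac{q}{\kappa(\omega+q\omega)-(1+q)\kappa(\omega)}.$$
*Then the derivative martingale $\partial W(\omega,t)$ converges almost surely. Under (T), the limit is strictly negative on survival and has mean $-\infty$. Otherwise it is zero. Condition (T) always holds if $\omega>1$ or if the number of fragments per dislocation is bounded.*

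**Methods.** The truncated martingale, and the reduction of sufficiency to a perpetual integral, come from [BK, SW, MS]. Discarding a transient set in such an integral is in the spirit of Kolb and Savov [KS]. The function $g$ of Section 4 goes back to Durrett and Liggett [DL], and Section 5 uses truncated first moments as in [BoM1]. The main new steps are Lemmas 7 and 8 and Section 4.

## 2. Preliminaries

Constants $c,C$ may change from line to line.

### 2.1 Fluctuation theory

We use the following classical facts ([B, Chapter VI], [BD], [CD]). The functions $R$ and $U$ are non-decreasing, subadditive on $[0,\infty)$, positive on $(0,\infty)$, and unbounded. Also $U([w,w+1])\le U(1)$. For walks and compound Poisson processes, $R(0)>0$. In all other cases $R$ is continuous on $[0,\infty)$. When $R(x)>0$:

**(F1)** $R(\xi_t)1_{\{t<\tau\}}/R(x)$ is a unit-mean $\mathbf P_x$-martingale. Under the resulting law $\mathbf P_x^\uparrow$, the process $\xi$ is strong Markov and tends to $+\infty$.

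**(F2)** With a suitable normalisation of $U$, which we adopt,
$$G_xk:=\mathbf E_x\int1_{\{t<\tau\}}k(\xi_t)\,dt=\int_{[0,x]}R(da)\int U(db)\,k(x-a+b)\qquad(k\ge0).$$
Thus $\mathbf E^\uparrow_x\int k(\xi_t)\,dt=G_x(Rk)/R(x)$.

**(F3)** $\int e^{-qt}\mathbf P_x(\tau>t)\,dt=c(q)R_q(x)$, where $R_q\uparrow R$ and $c(q)\to\infty$ as $q\downarrow0$. Here $R_q$ is the descending renewal function discounted by ladder time.

We record four consequences. First, for $0<x\le y$,
$$\mathbf P_y^\uparrow\big(\inf\xi\ge y-x,\ \xi-(y-x)\in\cdot\,\big)=\frac{R(x)}{R(y)}\,\mathbf P_x^\uparrow(\cdot). \tag{4}$$
To see this, impose the constraint up to time $t$, use $0\le R(w+y-x)-R(w)\le R(y-x)$, and let $t\to\infty$, noting that $\mathbf P_x(\tau>t)\to0$. It follows that, under $\mathbf P_y^\uparrow$ and on bounded time intervals, $\xi$ stays in a compact subset of $\{R>0\}$.

Second, (F2) gives
$$G_x1_{[0,z]}\le R(x)U(z). \tag{5}$$

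Third, a jump smaller than $-2z$ from $[0,2z]$ kills $\xi$. So $1\ge\pi(-\infty,-2z)\,G_z1_{[0,2z]}\ge\pi(-\infty,-2z)\,m(z)$. By subadditivity,
$$\pi(-\infty,-y/2)\le16/m(y). \tag{6}$$

Fourth,
$$\int\tilde Y\,d\Lambda=\int_{(1,\infty)}R\,d\pi<\infty. \tag{7}$$
For walks this is immediate from (F1). In continuous time, apply (F1) at a small time. Restrict to the event that exactly one jump exceeds $1$ and that the process with this jump removed stays positive.

### 2.2 The spine decomposition

We use the following result; see [L], [SW, Theorem 5.2], [BeM2, Lemma 2.3] and [MS, Section 3].

Equip $\xi$ with *marks* $(s,\mathbf x,i)$. In continuous time they form a Poisson process of intensity $ds\,e^{-x_i}\Lambda(d\mathbf x)$. In discrete time there is one independent mark at each $s\ge1$, with law $e^{-x_i}\Lambda(d\mathbf x)$, and $\xi_{s-}$ means $\xi_{s-1}$. At a mark, $\xi$ jumps by $x_i$, and independent copies of the branching process start from $\xi_{s-}+x_j$, $j\ne i$. Up to time $t$, this construction has the law of the process under $\mathbb P_x$ with a particle $u\in\mathcal N_t$ distinguished with weight $e^{x-X_u(t)}$.

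Extend $\mathbf P_x^\uparrow$ to the marks by the density in (F1). By Girsanov's theorem, as in [SW, Section 6.1], their compensator under $\mathbf P_x^\uparrow$ is
$$\frac{R(\xi_{s-}+x_i)}{R(\xi_{s-})}\,e^{-x_i}\Lambda(d\mathbf x)\,ds. \tag{8}$$

### 2.3 The function $\Gamma$

The functional $\Phi$ is monotone, and $\Phi(K\mathbf a)\le K^2\Phi(\mathbf a)$ for $K\ge1$. In particular, (T) does not depend on the normalisations of $R$ and $U$.

**Lemma 5.** *If $a_i\le K$ for all $i\notin I$, then $\Phi(\mathbf a)\le\Phi(\mathbf a1_{I^c})+(2+K)\sum_{i\in I}a_i$.*

*Proof.* Let $b=\sum_Ia_i$ and $s=\sum_{I^c}a_i$. The terms $i\in I$ contribute at most $b$. Restoring the entries in $I$ increases a term $i\notin I$ by at most $ba_i1_{\{s-a_i<1\}}$. If one of these indicators is non-zero, then $s<1+K$. ∎

Set
$$k=1_{[1,\infty)}\min\{\Gamma,1/U\},\qquad \bar a_i(y)=R(y\vee x_i)e^{-y-x_i},\qquad\bar\Gamma(y)=e^y\int\Phi(\bar{\mathbf a}(y))\,d\Lambda.$$

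**Lemma 6.**

*(a) $\Gamma(y)\le CR(y+1)$ for $y\ge0$.*

*(b) For each $x>0$, (T) is equivalent to $G_xk<\infty$.*

*(c) For $1\le z\le y$,*
$$\Gamma(y)\le4\bar\Gamma(y),\qquad\bar\Gamma(y)\le4\Gamma(y)+CR(y)\pi(-\infty,-y/2),\qquad\frac{\bar\Gamma(y)}{R(y)}\le2\,\frac{\bar\Gamma(z)}{R(z)}.$$

*Proof.* (a) We have $R(y+x_i)\le R(y+1)+R(x_i)1_{\{x_i>1\}}$. By (1) and (7),
$$e^y\int\sum_{i\ge2}h(y+x_i)\,d\Lambda\le CR(y+1). \tag{9}$$
Since $h$ is bounded, Lemma 5 with $I=\{i\ge2\}$ gives (a).

(b) Let $z\ge0$. From $h(w+z)\ge e^{-z}h(w)$ we get $\Gamma(y+z)\ge e^{-z}\Gamma(y)$. Also $U(y+z)\le(2+z)U(y)$ for $y\ge1$. Hence $k(y+z)\ge\frac12e^{-z}k(y)$, and (F2) gives $G_xk\ge\frac12e^{-x}R(x)\int k\,dU$.

Conversely, let $\mu$ be the law of the ascending ladder height process at a fixed time. Choose this time and $z$ so that $\mu([x,z])>0$. For $a\in[0,x]$ and $w\in[x,z]$, we have $k(x-a+b)\le2e^zk(b+w)$. Since $U*\mu\le U$, we obtain $\mu([x,z])\,G_xk\le2e^zR(x)\int k\,dU$.

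(c) We always have $h(y+x_i)\le2\bar a_i(y)$, which gives the first bound. If $x_i\ge-y/2$, then $\bar a_i(y)\le2h(y+x_i)$. Lemma 5 with $I=\{i:x_i<-y/2\}$ gives the second bound. Finally, with $r_i(y)=R(y\vee x_i)/R(y)$,
$$\frac{\bar\Gamma(y)}{R(y)}=\int\sum_ir_i(y)e^{-x_i}\Big(1\wedge h(y)\sum_{j\ne i}r_j(y)e^{-x_j}\Big)d\Lambda.$$
Each $r_i$ is non-increasing, and $h(y)\le(2+y-z)e^{z-y}h(z)\le2h(z)$. ∎

## 3. Theorem 1: convergence and sufficiency

### 3.1 Convergence

Let $\mathcal N_t^+$ be the set of particles whose ancestral path has $\tau>t$. Put
$$M_t=\sum_{u\in\mathcal N_t^+}h(X_u(t)),\qquad W_t^+=\sum_{u\in\mathcal N_t^+}e^{-X_u(t)}.$$
By (2) and (F1), $M$ is a non-negative $\mathbb P_x$-martingale with mean $h(x)$. In continuous time, $M$ and $W$ are càdlàg. Indeed, their partial sums over finite ancestrally closed sets of labels are right-continuous supermartingales, so Meyer's theorem on increasing limits [DM, VI.18] applies. Both martingales therefore converge almost surely.

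Under $\mathbb P$, let $\Omega_x$ be the event that no particle ever goes below $-x$. The maximal inequality for $W$ gives $\mathbb P(\Omega_x^c)\le e^{-x}$. Also $\mathbb E[W_t;\Omega_x]\le\mathbf P_x(\tau>t)\to0$. Hence $W_t\to0$ almost surely.

Let $Z_t^x$ be the sum of $R(x+X_u(t))e^{-X_u(t)}$ over the particles not yet killed by a barrier at $-x$. This process has the law of $e^xM$ under $\mathbb P_x$, so it has a finite limit $Z^x$. Since $0\le R(x+y)-R(y)\le R(x)$ and $W_t\to0$, replacing $R(x+X_u(t))$ by $R(X_u(t))$ does not change the limit. Consequently
$$Z_t\to Z<\infty,\qquad Z^x\uparrow Z\ \text{ as }x\uparrow\infty,\qquad Z^x=Z\text{ on }\Omega_x. \tag{10}$$

### 3.2 Sufficiency

Assume (T) for the rest of this section. Put $F=\Gamma/R$ and $\hat F=k/R=1_{[1,\infty)}\min\{F,1/m\}$.

**Lemma 7.** *For each $\delta\in(0,1/4]$ there is $K\ge1$ such that every sufficiently large $y$ with $F(y)m(y)>K$ satisfies*
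$$\hat F\ge1/m(y)\ \text{ on }[y/2,y],\qquad\int_{[0,y]}R\,dU\le2\delta\,m(y).$$

*Proof.* Lemma 6(c) and (6) give $F(z)\ge F(y)/32-C/m(z)$ for $1\le z\le y$.

Let $J_y=\{z\le y:m(z)\ge\delta m(y)\}$. This interval contains $[y/2,y]$, and $\inf J_y\to\infty$ as $y\to\infty$. With $K=32(1+C/\delta)$, we get $\hat F\ge1/m(y)$ on $J_y$. Therefore, by (T),
$$\int_{J_y}R\,dU\le m(y)\int_{J_y}k\,dU=o(m(y)).$$
The rest of $[0,y]$ contributes at most $\delta m(y)$, because $\int_{[0,z]}R\,dU\le m(z)$. ∎

**Lemma 8.** *For $x>0$, $\int F(\xi_t)\,dt<\infty$ holds $\mathbf P_x^\uparrow$-almost surely.*

*Proof.* By Lemma 6(b), $\mathbf E_x^\uparrow\int\hat F(\xi_t)\,dt<\infty$. Take $\delta=1/16$ in Lemma 7, and let $B$ be the set of sufficiently large $y$ with $F(y)m(y)>K$. For $y\in B$, integration by parts gives
$$\int_{[0,y/2]}U\,dR\ \ge\ m(y/2)-\int_{[0,y/2]}R\,dU\ \ge\ m(y)/8.$$
In (F2), keep only $0\le b\le a\le y/2$. Then $y-a+b\in[y/2,y]$, where $R\ge R(y)/2$. Hence
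$$\mathbf E_y^\uparrow\int\hat F(\xi_t)\,dt\ge\frac1{2m(y)}\int_{[0,y/2]}U\,dR\ge\frac1{16}\qquad(y\in B).$$
By the strong Markov property, together with the section theorem in continuous time,
$$\mathbf P_x^\uparrow(\xi_s\in B\text{ for some }s\ge t)\le16\,\mathbf E_x^\uparrow\int_{[t,\infty)}\hat F(\xi_s)\,ds\longrightarrow0.$$
Since $\xi_t\to\infty$, almost surely $F(\xi_t)\le K\hat F(\xi_t)$ for all large $t$. On bounded time intervals, $F(\xi_t)$ is bounded by Lemma 6(a). ∎

At a mark $(s,\mathbf x,i)$ put $\Delta_s=\sum_{j\ne i}h(\xi_{s-}+x_j)$, which is finite by (1) and (7). Define
$$\Sigma_t=\sup_{s\le t}h(\xi_s)+\sum_{s\le t}\Delta_s+\int_{[0,t)}e^{-\xi_s}ds.$$
By (8), the compensator of $\sum_s1\wedge\Delta_s$ is $\int F(\xi_{s-})\,ds$. This is finite by Lemma 8, so $\sum_s\Delta_s<\infty$. The last term of $\Sigma_\infty$ has finite mean, by (5) and the at most linear growth of $R$ and $U$. Thus
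$$\Sigma_\infty<\infty\qquad\mathbf P_x^\uparrow\text{-a.s.} \tag{11}$$

In the spine construction, the conditional mean of $M_t$ given the spine and its marks is at most $\Sigma_t$. By Jensen's inequality,
$$\sup_t\mathbb E_x\big[M_t(1\wedge M_t/n)\big]\le h(x)\,\mathbf E_x^\uparrow[1\wedge\Sigma_\infty/n]\longrightarrow0\qquad(n\to\infty).$$
So $M$ is uniformly integrable and $\mathbb EZ^x=R(x)$. By (10), $\mathbb EZ=\infty$.

Finally, $Z\ge\sum_{u\in\mathcal N_1}e^{-X_u(1)}Z^{(u)}$, with conditionally independent copies $Z^{(u)}$ of $Z$. This again uses $|R(a+y)-R(y)|\le R(|a|)$ and $W_t\to0$. So $r=\mathbb P(Z=0)<1$ satisfies $r\le\mathbb E\,r^{\#\mathcal N_1}$. Since $\xi$ oscillates, $\mathbb E\#\mathcal N_1=\mathbf E_0e^{\xi_1}>1$. By convexity of the generating function, $r$ is at most the extinction probability. As $Z=0$ on extinction, $Z>0$ almost surely on survival.

## 4. Theorem 1: necessity

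Assume $\mathbb P(Z>0)>0$. We prove $G_1k<\infty$, which is (T) by Lemma 6(b). Where $R(x)>0$, define
$$f(x)=\mathbb E_x[1-e^{-M_\infty}],\qquad g(x)=e^xf(x)=\mathbb E\big[e^x(1-e^{-e^{-x}Z^x})\big],\qquad\phi(x)=\frac{g(x)}{R(x)}\in[0,1].$$
Set all three functions to $0$ elsewhere, so that $f=\phi h$.

By (10), $g$ is non-decreasing and eventually positive. For $x\le y$, Fatou's lemma gives $\mathbb E(Z^y-Z^x)\le R(y)-R(x)$, so
$$g(y)\le e^{y-x}g(x)+R(y)-R(x).$$
Thus either $\phi$ is continuous on $(0,\infty)$ or $\xi$ has step paths. In both cases $\phi(\xi_t)$ is càdlàg under $\mathbf P_1^\uparrow$, with left limits $\phi(\xi_{t-})$.

We have $M_\infty=\sum_{u\in\mathcal N_t^+}M_\infty^{(u)}$, where $M^{(u)}$ is the contribution of the descendants of $u$. Indeed, after removing finitely many $u$, the remainder has conditional mean at most the corresponding tail of the series $M_t$. Therefore
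$$1-f(x)=\mathbb E_x\prod_{u\in\mathcal N_t^+}\big(1-f(X_u(t))\big). \tag{12}$$
In particular $f(x)\le\mathbb E_x\sum_{\mathcal N_t^+}f(X_u(t))$. By (2), $\phi(\xi_t)$ is a bounded $\mathbf P_1^\uparrow$-submartingale.

Its mean is eventually positive, so its limit is positive with positive probability. Hence there are $\varepsilon,\beta>0$ and $y_0\ge1$ such that the set of paths
$$\mathcal E=\{\phi(\xi_t)>2\varepsilon\text{ for all }t\text{ with }\xi_t\ge y_0\}$$
has $\mathbf P_1^\uparrow(\mathcal E)\ge2\beta$. Let $D=\{y\ge1:\phi(y)\le\varepsilon\}$. Since $g$ is monotone and $R$ is subadditive,
$$\phi\le2\varepsilon\ \text{ on }[y/2,y]\quad\text{for every }y\in D. \tag{13}$$
We shall bound $k$ by $1/U$ on $D$ and by $\Gamma$ off $D$.

**Step 1: $G_1(1_D/U)<\infty$.**

Call $t$ a *base time* if $\xi_s\ge\xi_t-1$ for all $s\ge t$. Let $L(z)$ be the $dt$-measure of the base times with $\xi_t\le z$. By (4), given the past, $t$ is a base time with probability at most $R(1)/R(\xi_t)$; this is trivial if $\xi_t<1$. So (5) gives
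$$\mathbf E_1^\uparrow L(z)\le G_11_{[0,z]}\le R(1)U(z).$$
With $K=2R(1)/\beta$, Markov's inequality shows that
$$\mathcal E_n=\mathcal E\cap\{L(2^{n+1})\le KU(2^n)\}$$
has $\mathbf P_1^\uparrow$-probability at least $\beta$.

For $2^n\ge2y_0$, let $D_n=D\cap[2^n,2^{n+1})$. Let $\mathcal T_n$ be the set of base times $t$ such that $\xi_t\in D_n$ and the shifted path $\xi_{t+\cdot}-\xi_t+1$ lies in $\mathcal E_n$. Write $|\mathcal T_n|$ for its $dt$-measure. By (4) and the Markov property,
$$\mathbf E_1^\uparrow|\mathcal T_n|=\mathbf P_1^\uparrow(\mathcal E_n)\,G_11_{D_n}\ge\beta\,G_11_{D_n}. \tag{14}$$

Two facts hold on every path.

*First, $|\mathcal T_n|\le KU(2^n)$.* If $t\in\mathcal T_n$, each element of $\mathcal T_n\cap[t,\infty)$ gives a base time of the shifted path at height at most $2^{n+1}$. The definition of $\mathcal E_n$ bounds their measure by $KU(2^n)$. Now let $t$ decrease to $\inf\mathcal T_n$ within $\mathcal T_n$.

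*Second, at most two of the sets $\mathcal T_n$ are non-empty.* Suppose $t\in\mathcal T_n$ and $s\in\mathcal T_l$ with $l\ge n+2$. Then $\xi_s>2\xi_t\ge\xi_t+1$. Since $s$ is a base time, $t<s$. The path shifted at $t$ therefore visits $\xi_s-\xi_t+1\in[\xi_s/2,\xi_s]$. This point is at least $y_0$, and $\phi\le2\varepsilon$ there by (13). This contradicts the definition of $\mathcal E$.

Hence $\sum_n|\mathcal T_n|/U(2^n)\le2K$. By (14), $\sum_nG_11_{D_n}/U(2^n)\le2K/\beta$. The remaining bounded part of $D$ is covered by (5).

**Step 2: $G_1\Gamma_f\le4R(1)$, where $\Gamma_f(y)=e^y\int\Phi((f(y+x_i))_i)\,d\Lambda$.**

Work under $\mathbb P_1$ and fix $t$. Colour each $u\in\mathcal N_t^+$ independently with probability $f(X_u(t))$. The number $n$ of coloured particles has mean at most $h(1)$. Their ancestral lines form a finite tree with $n$ leaves, so the out-degrees of its branch points sum to at most $2n$.

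By (12), an unkilled particle at $w$ at any time $s\le t$ has a coloured descendant with probability $f(w)$. Consider a reproduction event $\mathbf x$ of an unkilled particle at $y$, and write $f_i=f(y+x_i)$. Let $d$ be the number of resulting particles that have a coloured descendant. By the branching property, $d1_{\{d\ge2\}}$ has conditional mean
$$\sum_if_i\Big(1-\prod_{j\ne i}(1-f_j)\Big)\ge\tfrac12\Phi((f_i)_i).$$
Sum over all events up to time $t$, using the compensation formula and (2). This gives
$$\tfrac12e^{-1}\,\mathbf E_1\int_{[0,t)}1_{\{s<\tau\}}\Gamma_f(\xi_s)\,ds\le2h(1).$$
Now let $t\to\infty$.

**Step 3: $G_1(\Gamma1_{\{\phi>\varepsilon\}})<\infty$.**

Apply Lemma 5 with $I=\{i:\phi(y+x_i)<\varepsilon/2\}$. For $i\notin I$ we have $h(y+x_i)\le(2/\varepsilon)f(y+x_i)$. Hence
$$\Gamma(y)\le4\varepsilon^{-2}\Gamma_f(y)+Cj(y),\qquad j(y)=\int R(y+z)1_{\{\phi(y+z)<\varepsilon/2\}}\,\pi(dz).$$
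By (8), $G_1(j1_{\{\phi>\varepsilon\}})/R(1)$ is the $\mathbf P_1^\uparrow$-expected number of jumps of $\phi(\xi)$ from above $\varepsilon$ to below $\varepsilon/2$. Each such jump is a downcrossing of a bounded submartingale, so this expectation is finite by Doob's inequality. Step 2 handles the other term.

Steps 1 and 3 give $G_1k<\infty$. Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

**(a)** Take $q$ small enough that $c(q)\ge1$, and set $A_q=c(q)^{-1}\int e^{-qt}W_t^+dt$. By (F3), $\mathbb E_yA_q=e^{-y}R_q(y)\le h(y)$. We claim that
$$\mathbb E_y[A_q(1\wedge A_q)]\le h(y)\eta(y),\qquad\text{where }\eta(y)=\mathbf E_y^\uparrow[1\wedge\Sigma_\infty]. \tag{15}$$

Expand the first factor $A_q$ as an integral over $t$. Apply the spine decomposition up to time $t$; afterwards the distinguished particle evolves as an ordinary one. Given the spine and its marks up to $t$, the mean of $A_q$ is at most $\Sigma_t$. The three terms of $\Sigma_t$ bound, respectively, the descendants of the distinguished particle, the side branches, and the spine itself.

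Put $T_\delta=\inf\{t:\Sigma_t>\delta\}$. By Jensen's inequality, the strong Markov property and (F3),
$$\begin{aligned}\mathbb E_y[A_q(1\wedge A_q)]&\le\frac{e^{-y}}{c(q)}\int_0^1d\delta\int e^{-qt}\,\mathbf P_y(T_\delta\le t<\tau)\,dt\\&=e^{-y}\int_0^1\mathbf E_y\big[e^{-qT_\delta}R_q(\xi_{T_\delta});T_\delta<\tau\big]\,d\delta\\&\le h(y)\int_0^1\mathbf P_y^\uparrow(T_\delta<\infty)\,d\delta.\end{aligned}$$
This is (15).

Fix $x>0$. By (11), the Markov property and $\xi_t\to\infty$,
$$v_s:=h(x)\,\mathbf E_x^\uparrow\eta(\xi_s)\to0\qquad(s\to\infty).$$
For independent non-negative variables $V_i$ with summable means, truncation at $1$ gives
$$E\Big|\sum_i(V_i-EV_i)\Big|\le\sqrt v+2v,\qquad v=\sum_iE[V_i(1\wedge V_i)].$$

For fixed $s$, $A_q$ equals $e^{-qs}\sum_{u\in\mathcal N_s^+}A_q^{(u)}$ plus a non-negative term of mean at most $s/c(q)$. Given the history $\mathcal F_s$, the $A_q^{(u)}$ are independent, and the sum of their means increases to $M_s$ as $q\downarrow0$. By (15) and (2),
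$$\limsup_{q\downarrow0}\mathbb E_x|A_q-M_s|\le\sqrt{v_s}+2v_s.$$
Letting $s\to\infty$ shows that $A_q\to M_\infty$ in $L^1(\mathbb P_x)$.

Translate by $-x$. On $\Omega_x$ we obtain $c(q)^{-1}\int e^{-qt}W_t\,dt\to Z$ in probability. Since $\mathbb P(\Omega_x)\to1$ and $\int e^{-qt}p(t)\,dt\sim c(q)$, part (a) follows.

**(b)** By (F3), Karamata's Tauberian theorem and the monotone density theorem,
$$\frac{c(\lambda/t)}{tp(t)}\to\int_0^\infty e^{-\lambda s}s^{\rho-1}ds\quad(\lambda>0),\qquad\mathbf P_x(\tau>t)\sim R(x)p(t).$$
Define random measures $\mu_t(B)=(tp(t))^{-1}\int1_{\{s/t\in B\}}W_s^+ds$. By the proof of (a), their Laplace transforms converge in $\mathbb P_x$-probability to that of the measure with Lebesgue density $M_\infty s^{\rho-1}$.

Apply the continuity theorem along subsequences on which this convergence is almost sure for all rational $\lambda$. For $\epsilon>0$ we get
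$$\mu_t([1,1+\epsilon])\to c_\epsilon M_\infty\ \text{ in probability},\qquad c_\epsilon=\frac{(1+\epsilon)^\rho-1}{\rho}.$$
The means converge to $c_\epsilon h(x)=c_\epsilon\mathbb E_xM_\infty$, so the convergence holds in $L^1$. Since $W^+$ is a supermartingale,
$$(\epsilon+1/t)\,\frac{W_t^+}{p(t)}\ge\mathbb E_x\big[\mu_t([1,1+\epsilon])\mid\mathcal F_t\big]\longrightarrow c_\epsilon M_\infty\quad\text{in }L^1.$$
Letting $\epsilon\downarrow0$ gives $\mathbb E_x(M_\infty-W_t^+/p(t))_+\to0$. Also $\mathbb E_xW_t^+/p(t)\to\mathbb E_xM_\infty$. Hence $W_t^+/p(t)\to M_\infty$ in $L^1$. Remove the barrier as in (a). ∎

## 6. Explicit conditions and examples

### Proof of Theorem 3

Let $b(y)=\sum_i\bar a_i(y)$. For $y\ge1$,
$$\max\{R(y)Y,\tilde Y\}\le e^yb(y)\le R(y)Y+\tilde Y. \tag{16}$$
Put $S=Y+\tilde Y$ and $S'=\tilde Y+e^{-x_1}1_{\{x_1<-1\}}+\sum_{i\ge2}e^{-x_i}$. Then $S'$ is $\Lambda$-integrable and $S\le e+S'$. In particular, $S\le2S'$ on $\{S>e^2\}$.

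**(a)** *Assume (M).* On $\{S\le e^2\}$,
$$e^y\Phi(\bar{\mathbf a})\le2e^yb\sum_{i\ge2}\bar a_i\le CR(y)^2e^{-y}S',$$
which is $U\otimes\Lambda$-integrable.

On $\{S>e^2\}$, let $\ell=\log S$. Use $\Phi\le b$ for $y\le2\ell$ and $\Phi\le b^2$ for $y>2\ell$. By (16),
$$\int_{[1,\infty)}e^y\Phi(\bar{\mathbf a}(y))\,U(dy)\le4Ym(\ell)+2\tilde YU(\ell)+CS.$$
If $Y>e^2$ and $S\le Y^2$, then $Ym(\ell)\le4Ym(\log Y)$. Otherwise $Ym(\ell)\le(e^2+\sqrt S)m(\ell)\le CS$. The term $\tilde YU(\ell)$ is treated in the same way. So $\int_{[1,\infty)}\bar\Gamma\,dU<\infty$, and Lemma 6(c) applies.

*Assume at most $n_0$ children.* Write $h_i=h(y+x_i)$. If $x_1\ge-1$, then every $h_i\le Ce^{-y/2}$, so $\Phi((h_i)_i)\le Ce^{-y/2}\sum_{i\ge2}h_i$. If $x_1<-1$, use $\Phi((h_i)_i)\le n_0\sum_ih_i^2$. With (9),
$$\Gamma(y)\le Ce^{-y/2}R(y+1)+n_0\int(Rh)(y+z)\,\pi'(dz),\qquad\pi'=\int_{\{x_1<-1\}}\sum_ie^{-x_i}\delta_{x_i}\,d\Lambda.$$
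The measure $\pi'$ is finite by (1). Moreover $\sup_z\int(Rh)(y+z)\,U(dy)<\infty$, because $U$ is uniformly bounded on unit intervals. Hence $\int\Gamma\,dU<\infty$.

*Assume Poisson offspring.* The Mecke formula and (F1) give $\Gamma(y)\le e^yh(y)^2=R(y)^2e^{-y}$, which is $U$-integrable.

**(b)** Assume (3) and (T). For small $\delta$, Lemma 7 shows that $\{y:F(y)m(y)>K\}$ is bounded. So $\Gamma\le Kk$ eventually, and $\int_{[1,\infty)}\Gamma\,dU<\infty$. The converse is trivial.

Condition (M) implies (T) by (a). It implies (N), because $x_i<-2$ forces $Y>e^2$ and $|x_i|\le\log Y$.

Conversely, assume (T) and (N). By Fubini's theorem,
$$\int_{[1,\infty)}R(y)\pi(-\infty,-y/2)\,U(dy)\le\int_{(-\infty,-1/2)}m(2|z|)\,\pi(dz)<\infty.$$
So $\int_{[1,\infty)}\bar\Gamma\,dU<\infty$ by Lemma 6(c).

Let $K_0=1+2\sup h$. If $b(y)\ge K_0$ and $x_i\ge-y/2$, then $\sum_{j\ne i}\bar a_j(y)\ge1$. Therefore
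$$e^yb(y)1_{\{b(y)\ge K_0\}}\le e^y\Phi(\bar{\mathbf a}(y))+R(y)\sum_{x_i<-y/2}e^{-x_i}.$$
The left side is thus $U\otimes\Lambda$-integrable over $y\ge1$.

For large $Y$, (16) gives $b\ge K_0$ on $[1,\frac12\log Y]$. By (16) and (3), the $U$-integral of the left side is then at least $cYm(\log Y)$. Similarly it is at least $c\tilde YU(\log\tilde Y)$ for large $\tilde Y$. Since $\Lambda(S>e^2)<\infty$, (M) follows. ∎

### Proof of Corollary 4

Give a fragment of size $z$ at time $t$ the position $t\kappa(\omega)-\omega\log z$. This is a branching Lévy process with the stated $\Lambda$ and with $\mathbb EW_t=1$. Its spine is non-constant, has no negative jumps, and satisfies
$$\log\mathbf E_0e^{-q\xi_1}=\kappa(\omega+q\omega)-(1+q)\kappa(\omega).$$
It is centred, so it oscillates. The formulas for $R$ and $U$ are the one-sided Wiener–Hopf factorisation [B, Chapter VII].

Moreover $\partial W(\omega,t)=-\omega^{-1}\sum_uX_u(t)e^{-X_u(t)}$, which equals $-Z_t/\omega$ once $W_t<1$. So Theorem 1 applies.

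If $\omega>1$, then $\sum_i p_i\le1$ makes $Y$ and $\tilde Y$ bounded, so (M) holds. This case and the case of boundedly many fragments now follow from Theorem 3(a). ∎

### Example A: the Boutaud–Maillard condition is not necessary

Let $\pi$ be a symmetric $\alpha$-stable law, $\alpha\in(0,2)\setminus\{1\}$. In discrete time, let the children form a Poisson process of intensity $e^z\pi(dz)$. Here $R(y)\sim cy^{\alpha/2}$ [BoM2, Section 3].

By Theorems 1 and 3(a), $\sum_u(X_u(n)_+)^{\alpha/2}e^{-X_u(n)}$ has a positive limit on survival. The condition of [BoM2] requires $\mathbb E[W_1\log_+^\alpha W_1]<\infty$. But
$$\mathbb E[W_1\log_+^\alpha W_1]\ge\int_{(-\infty,0)}|z|^\alpha\,\pi(dz)=\infty.$$

### Example B: the truncation in (T) is needed

Let $\pi$ be a centred law on $\{-1,0,1,\dots\}$ with $\pi(\{0\})>0$ and $\pi[n,\infty)\sim c/(n\log^2n)$. Then $R(y)=\lfloor y\rfloor+1$ for $y\ge0$, and the weak ascending ladder height $H$ has $P(H=n)=\pi[n,\infty)$.

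Nagaev's renewal theorem [Na] states that $U(\{n\})\sim P(H=n)/P(H>n)^2$ when $nP(H=n)$ is slowly varying. Hence, at infinity,
$$U(\{n\})\asymp1/n,\qquad U(y)\asymp\log y,\qquad\int_{[1,y]}R\,dU\asymp y.$$

Let the children away from $0$ form a Poisson process of intensity $e^z\pi(dz)$. Independently, place $N$ children at $0$. With $\ell_j=e^{j^3}$, let $N$ take the values $0$ and $n_j=\lceil e^{\ell_j}\rceil+1$, $j\ge1$, where $n_jP(N=n_j)=c'/\ell_j$. Choose $c'$ so that $EN=\pi(\{0\})$. The spine then has step law $\pi$.

By the Mecke formula, $\Gamma(y)$ exceeds $R(y)E[N(1\wedge(N-1)h(y))]$ by an amount between $0$ and $2R(y)h(y)$. So
$$c'R(y)\sum_j\frac{1_{\{y\le\ell_j\}}}{\ell_j}\le\Gamma(y)\le CR(y)\sum_j\frac{1_{\{y\le2\ell_j\}}}{\ell_j}+CR(y)^2e^{-y/2}.$$

The lower bound gives $\int_{[1,\infty)}\Gamma\,dU=\infty$. For (T), use subadditivity of $a\mapsto\min\{a,1/U\}$ and split the $j$-th term at $y=\ell_j/j^2$. The lower part contributes $O(j^{-2})$. The upper part contributes at most
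$$\int_{(\ell_j/j^2,\,2\ell_j]}\frac{dU}{U}=O\big(j^{-3}\log(2j)\big).$$
Both are summable. Thus (T) holds and the derivative martingale has a positive limit on survival, although $\int\Gamma\,dU=\infty$ and (M) fails.
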